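\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cocone}{cocone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\proj}{proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
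\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Stratifying systems and obstructions to the Jordan-H\"older property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"ustle, Hassoun, Shah and Tattar proved that the category $\F(\Phi)$ of objects
filtered by a stratifying system $\Phi$ in an artin extriangulated category is length
and Jordan-H\"older, provided a left exactness condition holds. We replace this
condition by a necessary and sufficient one, and remove all finiteness assumptions.
We also describe the multiplicities in all $\Phi$-filtrations of an object, whether
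or not the condition holds. In particular, any two shortest filtrations have the same
factors.

These results come from a theorem on arbitrary families of objects with local
endomorphism rings, which also contains the Krull-Schmidt theorem and the
Jordan-H\"older theorem for semibricks. Its only hypothesis is that the quiver of
morphisms and extensions has no closed walk with at least one extension and exactly
one or two morphisms. We prove that no weaker vanishing condition suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the highest weight categories of Cline--Parshall--Scott \cite{CPS}, the number of
times an object occurs in a good filtration does not depend on the filtration.
Erdmann--S\'aenz \cite{ES} obtained a Jordan-H\"older theorem of this kind for every
stratifying system of modules. Versions for triangulated and exact categories are due
to Mendoza--Santiago \cite{MS} and Santiago \cite{Sa}, and Alvares--dos Santos
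\cite[Thm.\ 4.3]{AdS} treat infinite systems of modules. In all these settings, and in
the related work of Adachi--Tsukamoto \cite{AT}, the filtered objects form an exact
category.

Br\"ustle--Hassoun--Shah--Tattar \cite{BHST} went beyond the exact case. Let
$\Phi=\{\Phi_i\}_{i=1}^n$ be an $\BE$-stratifying system in an artin extriangulated
category $(\A,\BE,\fs)$, and let $\F(\Phi)$ be the category of $\Phi$-filtered
objects. They complete $\Phi$ to a minimal projective system $(\Phi,Q)$, and prove that
$\F(\Phi)$ is length and Jordan-H\"older if every functor $\A(Q_i,-)$ is left exact on
$\F(\Phi)$ \cite[Cor.\ 4.18]{BHST}. Their examples show that some hypothesis is needed,
but that left exactness is not necessary \cite[Exams.\ 5.4, 5.5]{BHST}.

Our first main result determines exactly what happens. We allow any extriangulated
category and any totally ordered index set, and ask that each $\Phi_i$ has a local
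endomorphism ring. This is automatic in the artin case. Call an index $i$
\emph{degenerate} if there is an extriangle $K_i\to0\to\Phi_i\dto$ with
$K_i\in\F(\Phi_{j>i})$. Such an extriangle produces a non-trivial filtration of the zero
object. We show that these filtrations are the only source of non-uniqueness.

\begin{thmx}[Theorem \ref{thm:strat}, Corollary \ref{cor:artin}]\label{thmA}
Let $\Phi$ be an $\BE$-stratifying system in an extriangulated category, and let $D$ be
its set of degenerate indices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The category $\F(\Phi)$ is length and Jordan-H\"older if and only if
$D=\emptyset$. In the artin case, this holds if and only if $Q_i\neq0$ for all $i$.
\item There are linearly independent vectors $\rho_i$, for $i\in D$, such that the
multiplicity vectors of the $\Phi$-filtrations of any $M\in\F(\Phi)$ form a set
\[
m(M)+\bigoplus_{i\in D}\bN\rho_i .
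\]
In particular, any two shortest $\Phi$-filtrations of $M$ are equivalent.
\item If $\Phi$ is finite, then the Grothendieck monoid of $\F(\Phi)$ is isomorphic to
$\bN^a\oplus\bZ^b$ for some $a,b$ with $a+b=|\Phi|-|D|$.
\end{enumerate}
\end{thmx}

The closest earlier result of this type concerns semibricks. Wang--Wei--Zhang--Zhang
\cite[Thms.\ 3.4, 3.10]{WWZZ} showed that, for a semibrick in a Krull-Schmidt
extriangulated category, shortest filtrations have unique factors, and that all
filtrations do so precisely when the semibrick is \emph{proper}. A semibrick has no
non-zero non-isomorphisms between its members but may have any extensions, whereas a
stratifying system has both, in one direction only. It is natural to ask which vanishing
conditions force such a theorem.

Let $\Phi$ be any set of pairwise non-isomorphic objects with local endomorphism rings.
Form a quiver $\Gamma(\Phi)$ on the vertex set $\Phi$, with a \emph{$\Hom$-arrow}
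$X\to Y$ if there is a non-zero non-isomorphism $X\to Y$, and an \emph{$\BE$-arrow}
$X\to Y$ if $\BE(X,Y)\neq0$. An \emph{obstruction} is a closed oriented walk with at
least one $\BE$-arrow and exactly one or two $\Hom$-arrows. Write $V(M)$ for the set of
multiplicity vectors of the $\Phi$-filtrations of $M$.

\begin{thmx}[Theorem \ref{thm:main}, Corollary \ref{cor:JH}]\label{thmB}
Suppose $\Gamma(\Phi)$ has no obstruction. Then $\F(\Phi)$ is idempotent complete, and
for each $M\in\F(\Phi)$ there is a unique vector $m(M)$ with $V(M)=m(M)+V(0)$.
Moreover, $\F(\Phi)$ is length and Jordan-H\"older if and only if $V(0)=\{0\}$.
\end{thmx}

The proof is an exchange argument and uses no projective objects. Indeed, in this
generality $\F(\Phi)$ need not be Krull-Schmidt, nor part of a projective system
(Example \ref{ex:notKS}). Our last main result says that Theorem \ref{thmB} covers every
pattern of vanishing conditions for which its conclusion is always true.

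\begin{thmx}[Theorem \ref{thm:sharp}]\label{thmC}
Let $\Gamma$ be a quiver with arrows labelled $\Hom$ and $\BE$ that has an obstruction.
Then there is a family $\Phi$ in some extriangulated category such that $\Gamma(\Phi)$ is
a subquiver of $\Gamma$ and $V(0)=\{0\}$, but some object has two inequivalent
$\Phi$-filtrations.
\end{thmx}

In Section \ref{sec:examples} we also show that `local endomorphism ring' cannot be
weakened to `indecomposable' in Theorem \ref{thmA}. Finally,
Proposition \ref{prop:char} removes weak idempotent completeness from the
characterisation of length Jordan-H\"older categories in \cite[Thm.\ 3.19]{BHST}, and
adds two side conditions that this characterisation needs.

\section{Preliminaries}

\subsection{Extriangulated categories}\label{sec:extri}

Throughout, $(\A,\BE,\fs)$ is an extriangulated category in the sense of Nakaoka--Palu
\cite{NP}. If $K\to M\xrightarrow{f}X\dto$ is an extriangle, then $K$ is determined by
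$f$ up to isomorphism, and we write $K=\cocone f$. We use freely the exact sequences of
$\Hom$- and $\BE$-groups attached to an extriangle \cite[Cor.\ 3.12]{NP}, together with
the following facts.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} If $p$ and $f$ are composable deflations, then $fp$ is a deflation and
there is an extriangle $\cocone p\to\cocone fp\to\cocone f\dto$. This is part of
(ET4)$^{\mathrm{op}}$.
\item\label{E2} If $L\xrightarrow{i}M\to N\dto$ is an extriangle and $f\colon M\to X$ is
such that $f$ and $fi$ are deflations, then there is an extriangle
$\cocone fi\to\cocone f\to N\dto$ \cite[Prop.\ 3.17]{NP}.
\item\label{E3} If $\A$ is weakly idempotent complete and $fg$ is a deflation, then $f$
is a deflation (\cite[Prop.\ 2.7]{Kl}; see \cite[Prop.\ 2.5]{BHST}).
\item\label{E4} The idempotent completion $\widetilde{\A}$ is extriangulated, and the
fully faithful functor $\A\to\widetilde{\A}$ preserves extriangles and induces
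isomorphisms on extension groups (\cite[Thm.\ 3.1]{Ms}; see also \cite{KMS}).
\end{enumerate}

Let us recall the notions of \cite[Defs.\ 3.1, 3.5]{BHST}. A non-zero object $S$ is
\emph{simple} if every inflation $A\to S$ is zero or an isomorphism. A
\emph{composition series} is a filtration with simple factors. The category is
\emph{length} if each object has a composition series and the lengths of its composition
series are bounded. It is \emph{Jordan-H\"older} if any two composition series of an
object have the same factors up to isomorphism and permutation. The zero object is
\emph{simple-like} if the existence of an inflation $A\to0$ implies $A\cong0$.

\subsection{Filtered objects}

Let $\Phi$ be a set of pairwise non-isomorphic non-zero objects. A
\emph{$\Phi$-filtration} of $M$ is a sequence of extriangles
$M_{r-1}\to M_r\to X_r\dto$, for $1\leq r\leq t$, with $M_0=0$, $M_t\cong M$ and
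$X_r\in\Phi$. Its \emph{multiplicity vector} is
$\eps_{X_1}+\dots+\eps_{X_t}\in\bN^{(\Phi)}$, where the $\eps_X$ are the standard basis
vectors. Two filtrations are \emph{equivalent} if their multiplicity vectors agree.

We denote by $V(M)$ the set of multiplicity vectors of $\Phi$-filtrations of $M$. For
$v\in\bN^{(\Phi)}$, we write $|v|$ for the sum of its entries and $v|_\Theta$ for its
part supported on $\Theta\subseteq\Phi$.

The full subcategory $\F(\Phi)$ of objects with $V(M)\neq\emptyset$ is extension-closed,
and hence extriangulated. If $\A(\Theta,\Theta')=0$, then
$\A(\F(\Theta),\F(\Theta'))=0$, and likewise for $\BE$ \cite[Lems.\ 3.2, 3.3]{Zh}. In
particular, if $\BE(\Theta,\Theta)=0$, then every object of $\F(\Theta)$ is a direct sum
of members of $\Theta$.

The next lemma is standard; compare \cite[Lem.\ 3.17, Prop.\ 4.4]{BHST}.

\begin{lem}\label{lem:filt}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
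\item If $L\to M\to N\dto$ is an extriangle, then $V(L)+V(N)\subseteq V(M)$. In
particular, $V(0)$ is a monoid and $V(M)+V(0)\subseteq V(M)$.
\item Suppose $v\in V(M)$ is supported on a disjoint union $\Theta\sqcup\Theta'$ with
$\BE(\Theta,\Theta')=0$. Then there is an extriangle $L\to M\to N\dto$ with
$v|_\Theta\in V(L)$ and $v|_{\Theta'}\in V(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Induct on the length of a filtration of $N$. If its last step is
$N'\to N\to X\dto$, then \ref{E1} gives extriangles $L\to M'\to N'\dto$ and
$M'\to M\to X\dto$.

(ii) Induct on $|v|$. Let $M'\to M\to Y\dto$ be the last step of the filtration, and let
$L'\to M'\to N'\dto$ be given by induction. By (ET4), there are extriangles
$L'\to M\to E\dto$ and $N'\to E\to Y\dto$. If $Y\in\Theta'$, take $L=L'$ and $N=E$. If
$Y\in\Theta$, then $E\cong N'\oplus Y$. Applying \ref{E1} to $M\to E\to N'$ gives
extriangles $L\to M\to N'\dto$ and $L'\to L\to Y\dto$, as required.
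\end{proof}

\begin{definition}
Let $v\in V(M)$ and $X\in\Phi$. A morphism $f\colon M\to X$ is \emph{adapted to $v$} if
it is a deflation and $v-\eps_X\in V(\cocone f)$.
\end{definition}

\begin{lem}\label{lem:adapted}
Suppose $\A$ is weakly idempotent complete. Let
$L\xrightarrow{i}M\xrightarrow{p}N\dto$ be an extriangle, and let $u\in V(L)$,
$w\in V(N)$ and $X\in\Phi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g\colon N\to X$ is adapted to $w$, then $gp$ is adapted to $u+w$.
\item If $f\colon M\to X$ is such that $fi$ is adapted to $u$, then $f$ is adapted to
$u+w$.
\item If $(f,0)\colon M_1\oplus M_2\to X$ is a deflation, then so is $f$, and
$\cocone(f,0)\cong\cocone f\oplus M_2$.
\end{enumerate}
\end{lem}

\begin{proof}
In view of Lemma \ref{lem:filt}(i), part (i) follows from \ref{E1}, and part (ii) from
\ref{E3} and \ref{E2}. In (iii), $f$ is a deflation by \ref{E3}, and we add
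$M_2\to M_2\to0\dto$ to an extriangle ending in $f$.
\end{proof}

\section{Unobstructed families and the Jordan-H\"older property}

\subsection{Unobstructed families}

From now on, a \emph{family} is a set $\Phi$ of pairwise non-isomorphic objects with
local endomorphism rings. A section from a non-zero object to a member of $\Phi$ is an
isomorphism. Hence, for distinct $X,Z\in\Phi$, no composite $X\to Z\to X$ is invertible.

\begin{definition}
A family $\Phi$ is \emph{unobstructed} if the quiver $\Gamma(\Phi)$ defined in the
introduction has no obstruction. Walks may repeat arrows, loops are allowed, and arrows
are counted with multiplicity.
\end{definition}

\begin{example}\label{ex:families}
The following families are unobstructed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Families with no $\BE$-arrows, such as any family in a split exact category.
\item Families with no $\Hom$-arrows, that is, semibricks.
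\item Totally ordered families with $\A(\Phi_j,\Phi_i)=0=\BE(\Phi_j,\Phi_i)$ for $j>i$,
in which each $\Phi_i$ is a brick or has no self-extensions. Here every closed walk
consists of loops of a single kind. Compare the mixed standardisable sets of \cite{AT}.
\end{enumerate}
\end{example}

\subsection{An exchange property}

We work under the following setup in this subsection.

\begin{setup}\label{setup}
The category $\A$ is weakly idempotent complete, and $\Psi$ is a finite non-empty subset
of an unobstructed family $\Phi$. We write $Y\reach Z$ if there is a possibly trivial
path of $\BE$-arrows from $Y$ to $Z$ in $\Gamma(\Psi)$. We fix a class
$\Sigma\subseteq\Psi$ for the equivalence relation `$Y\reach Z$ and $Z\reach Y$', such
that $Y\reach X\in\Sigma$ implies $Y\in\Sigma$. One exists because $\Psi$ is finite.
\end{setup}

There are two cases. If $\Sigma$ contains no $\BE$-arrow, then $\Sigma=\{X\}$ with
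$\BE(X,X)=0$, and we call $\Sigma$ \emph{rigid}. Otherwise we call $\Sigma$
\emph{cyclic}. In the cyclic case, there is a non-trivial path of $\BE$-arrows from any
vertex of $\Sigma$ to any vertex of $\Sigma$. A $\Hom$-arrow inside $\Sigma$ would then
give an obstruction, so $\Sigma$ is a semibrick.

For $\Theta\subseteq\Psi$, let $\Theta^+$ be the set of $Y\in\Psi$ such that
$Y\reach Y'$ for some $Y'\in\Psi\setminus\Sigma$ having a $\Hom$-arrow to a vertex of
$\Theta$. Put
\[
C_1=\Sigma^+\qquad\text{and}\qquad C_2=C_1\cup C_1^+ .
\]
Both sets are closed under predecessors along $\BE$-arrows. Moreover,
$\Sigma\cap C_2=\emptyset$. Indeed, from a vertex in this intersection we could leave
$\Sigma$ along $\BE$-arrows, return to $\Sigma$ using one or two $\Hom$-arrows, and
close the walk along $\BE$-arrows. This would be an obstruction.

\begin{lem}\label{lem:top}
Let $v\in V(M)$ be supported on $\Psi$, and let $C\in\{C_1,C_2\}$. Then there is a
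deflation $p\colon M\to F\oplus G$, with $v|_\Sigma\in V(F)$ and $G\in\F(C)$, that has
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every morphism from $M$ to an object of $\F(\Sigma)$ factors through $p$. If
$C=C_2$, then so does every morphism from $M$ to an object of $\F(C_1)$.
\item If $X\in\Sigma$ and $\alpha\colon F\to X$ is adapted to $v|_\Sigma$, then
$(\alpha,\beta)p$ is adapted to $v$ for every $\beta\colon G\to X$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Theta=\Psi\setminus(\Sigma\cup C)$. The disjoint sets $\Sigma$ and $C$ are both
closed under predecessors along $\BE$-arrows, so
\[
\BE(\Theta,\Sigma\cup C)=0\qquad\text{and}\qquad\BE(C,\Sigma)=0=\BE(\Sigma,C).
\]
Two applications of Lemma \ref{lem:filt}(ii) give extriangles
$T\to M\xrightarrow{p}N\dto$ and $G\to N\to F\dto$, with $v|_\Theta\in V(T)$,
$v|_C\in V(G)$ and $v|_\Sigma\in V(F)$. The second of these splits, so we may take
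$N=F\oplus G$.

By the definition of $C_1$, we have $\A(\Theta,\Sigma)=0$. If $C=C_2$, then also
$\A(\Theta,C_1)=0$. This proves (i). For (ii), the morphism $(\alpha,\beta)$ is adapted
to $v|_\Sigma+v|_C$ by Lemma \ref{lem:adapted}(ii), and we conclude by
Lemma \ref{lem:adapted}(i).
\end{proof}

For $X\in\Sigma$ and $M\in\A$, we define two subgroups of $\A(M,X)$:
\begin{align*}
J(M,X)&=(\rad\End X)\cdot\A(M,X),\\
R(M,X)&=J(M,X)+\{\,f\mid f\text{ factors through an object of }\F(C_1)\,\}.
\end{align*}
They do not depend on any filtration of $M$. If $\Sigma$ is cyclic, then $J(M,X)=0$. If
$\Sigma$ is rigid, then $J(X^{\oplus s},X)$ consists of the morphisms with no invertible
component.

The cyclic case of part (i) below refines a known property of semibricks; see
\cite[Lem.\ 3.5, Cor.\ 3.6]{WWZ}, and \cite{Du} for triangulated categories.

\begin{lem}\label{lem:layer}
Let $X\in\Sigma$, and let $u\in V(F)$ be supported on $\Sigma$.
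\begin{enumerate}[label=\textup{(\roman*)}]
\item Every morphism $\alpha\colon F\to X$ outside $J(F,X)$ is adapted to $u$.
\item Every composite $F\to H\to X$ with $H\in\F(C_1)$ lies in $J(F,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Note that an automorphism of $X$ is adapted to $\eps_X$. If $\Sigma$ is rigid, then
$u=s\eps_X$ for some $s$, we have $F\cong X^{\oplus s}$, and some component of $\alpha$
is invertible. So Lemma \ref{lem:adapted}(ii) applies.

If $\Sigma$ is cyclic, we induct on $|u|$. Since $\alpha\neq0$, the filtration has a
last step $F'\xrightarrow{i}F\xrightarrow{q}Y\dto$. If $\alpha i\neq0$, use induction and
Lemma \ref{lem:adapted}(ii). Otherwise $\alpha=gq$ for some non-zero $g\colon Y\to X$. As
$\Sigma$ is a semibrick, $Y=X$ and $g$ is invertible, so Lemma \ref{lem:adapted}(i)
applies.

(ii) Let $C_0=\{Z\in C_1\mid\A(\Sigma,Z)\neq0\}$. Given $Z\in C_0$ and $Z'\in C_1$ with
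$Z\reach Z'$, there is a closed walk
\[
X_1\xrightarrow{\ \Hom\ }Z\reach Z'\reach Y'\xrightarrow{\ \Hom\ }X_2\reach X_1
\]
with $X_1,X_2\in\Sigma$. It has exactly two $\Hom$-arrows, so it cannot contain an
$\BE$-arrow.

If $\Sigma$ is cyclic, the last path can be chosen non-trivial. Thus $C_0=\emptyset$ and
$\A(F,H)=0$. If $\Sigma$ is rigid, we deduce that $\BE(C_0,C_1)=0$. By
Lemma \ref{lem:filt}(ii), there is an extriangle $H_0\to H\to H_1\dto$, where $H_0$ is a
direct sum of members of $C_0$ and $H_1\in\F(C_1\setminus C_0)$. Since $\A(F,H_1)=0$, our
composite factors through $H_0$. Each of its components is therefore a sum of composites
$X\to Z\to X$ with $Z\in C_0$, and so lies in $\rad\End X$.
\end{proof}

We can now prove the key result of this section.

\begin{prop}\label{prop:exchange}
Let $v\in V(M)$ be supported on $\Psi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $X\in\Sigma$, every morphism $f\colon M\to X$ outside $R(M,X)$ is adapted to
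$v$.
\item If $v|_\Sigma\neq0$, then for some $X\in\Sigma$ there is a morphism $M\to X$
adapted to $v$ that either is zero or lies outside $R(M,X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma \ref{lem:top} with $C=C_1$, and write $f=(\alpha,\beta)p$. If $\alpha$
were in $J(F,X)$, then $f$ would be in $R(M,X)$. Hence $\alpha$ is adapted to $v|_\Sigma$
by Lemma \ref{lem:layer}(i), and so $f$ is adapted to $v$.

(ii) Apply Lemma \ref{lem:top} with $C=C_2$. Let $\pi\colon F\to X$ be the last deflation
in a filtration of $F$ with multiplicity vector $v|_\Sigma$. We claim that $\pi-\alpha$
is adapted to $v|_\Sigma$ for every $\alpha\in J(F,X)$. In the cyclic case this holds
because $\alpha=0$. In the rigid case $\pi$ is a retraction, so
$\pi-\alpha\notin J(F,X)$ and Lemma \ref{lem:layer}(i) applies.

In particular, $f=(\pi,0)p$ is adapted to $v$, and we are done unless $f\in R(M,X)$.
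Suppose, then, that $f=\sum_l r_lg_l+bh$, where $r_l\in\rad\End X$, $g_l\colon M\to X$,
and $M\xrightarrow{h}H\xrightarrow{b}X$ with $H\in\F(C_1)$. By Lemma \ref{lem:top}(i),
the morphisms $g_l$ and $h$ all factor through $p$. Together with
Lemma \ref{lem:layer}(ii), this gives $f=(\alpha,\beta)p$ for some $\alpha\in J(F,X)$ and
some $\beta\colon G\to X$. By the claim and Lemma \ref{lem:top}(ii), the morphism
$(\pi-\alpha,-\beta)p=0$ is adapted to $v$.
\end{proof}

\subsection{Multiplicities}

We return to an arbitrary extriangulated category $\A$.

\begin{thm}\label{thm:main}
Let $\Phi$ be an unobstructed family.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $V(M\oplus N)=V(M)+V(N)$ for all $M,N\in\A$. The category $\F(\Phi)$ is
closed under direct summands and is idempotent complete.
\item For each $M\in\F(\Phi)$, there is a unique vector $m(M)$ with
\[
V(M)=m(M)+V(0).
\]
Moreover, $m(M\oplus N)=m(M)+m(N)$ for $M,N\in\F(\Phi)$.
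\item The monoid $V(0)$ is generated by the vectors $\eps_X+m(K)$, where
$K\to0\to X\dto$ is an extriangle with $X\in\Phi$ and $K\in\F(\Phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{E4}, an extriangle of $\widetilde{\A}$ with end terms in $\A$ is equivalent to
one in $\A$. So passing to $\widetilde{\A}$ changes neither $\Gamma(\Phi)$ nor the sets
$V(M)$, and it replaces $\F(\Phi)$ by an equivalent category. We may therefore assume
that $\A$ is idempotent complete.

(i) One inclusion is Lemma \ref{lem:filt}(i). For the other, let $v\in V(M\oplus N)$ and
induct on $|v|$. The case $v=0$ is trivial. Otherwise, take $\Psi=\supp v$ in
Setup \ref{setup}, and let $f=(f_1,f_2)\colon M\oplus N\to X$ be given by
Proposition \ref{prop:exchange}(ii). If $f\neq0$, then one of $(f_1,0)$ and $(0,f_2)$
lies outside the subgroup $R(M\oplus N,X)$, and so is adapted to $v$ by
Proposition \ref{prop:exchange}(i).

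Thus, whether or not $f=0$, we may assume by symmetry that $(f_1,0)$ is adapted to $v$.
By Lemma \ref{lem:adapted}(iii), its cocone is $K\oplus N$, where $K=\cocone f_1$.
Induction gives $v-\eps_X\in V(K)+V(N)$. Since $V(K)+\eps_X\subseteq V(M)$, we obtain
$v\in V(M)+V(N)$. The remaining assertions of (i) follow at once.

(ii) Call $v\in V(M)$ \emph{reduced} if it is not the sum of an element of $V(M)$ and a
non-zero element of $V(0)$. Every element of $V(M)$ is the sum of a reduced element and
an element of $V(0)$. We show, by induction on $|v|+|w|$, that any two reduced elements
$v,w\in V(M)$ are equal.

Suppose $v+w\neq0$, and take $\Psi=\supp(v+w)$ in Setup \ref{setup}. By symmetry, we may
assume $v|_\Sigma\neq0$. Let $f\colon M\to X$ be given by
Proposition \ref{prop:exchange}(ii). If $f=0$, then Lemma \ref{lem:adapted}(iii) provides
an extriangle $K\to0\to X\dto$ with $\cocone f\cong K\oplus M$. By (i), we have
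$v-\eps_X=u+v'$ for some $u\in V(K)$ and $v'\in V(M)$. But $u+\eps_X$ is a non-zero
element of $V(0)$, which is impossible as $v$ is reduced.

Hence $f\notin R(M,X)$, and so $f$ is also adapted to $w$. The vectors $v-\eps_X$ and
$w-\eps_X$ both lie in $V(\cocone f)$. They are reduced there, because
$V(\cocone f)+\eps_X\subseteq V(M)$. By induction, they are equal.

Let $m(M)$ be the reduced element of $V(M)$. Then $V(M)=m(M)+V(0)$. This equation makes
$m(M)$ the least element of $V(M)$ in the componentwise order, so it determines $m(M)$.
Additivity now follows from (i).

(iii) If $0\neq z\in V(0)$, then the last step of a corresponding filtration is an
extriangle $K\to0\to X\dto$ with $z-\eps_X\in V(K)=m(K)+V(0)$. Induct on $|z|$.
\end{proof}

In particular, the shortest $\Phi$-filtrations of $M$ are exactly those with multiplicity
vector $m(M)$.

\begin{cor}\label{cor:JH}
The following are equivalent for a non-empty unobstructed family $\Phi$.
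\begin{enumerate}[label=\textup{(\roman*)}]
\item The extriangulated category $\F(\Phi)$ is length and Jordan-H\"older.
\item The category $\F(\Phi)$ has a simple object.
\item The zero object is simple-like in $\F(\Phi)$.
\item $V(0)=\{0\}$.
\item Any two $\Phi$-filtrations of an object are equivalent.
\end{enumerate}
In this case, the simple objects of $\F(\Phi)$ are the members of $\Phi$, up to
isomorphism.
\end{cor}

\begin{proof}
Clearly (i) implies (ii). That (ii) implies (iii) is an observation of Klapproth
\cite[Prop.\ 3.6]{BHST}. A non-trivial filtration of $0$ ends with an extriangle
$K\to0\to X\dto$ in which $K\not\cong0$, so (iii) implies (iv). By
Theorem \ref{thm:main}(ii), condition (iv) implies (v).

Assume (v). By Lemma \ref{lem:filt}(i), the length of a $\Phi$-filtration is additive on
extriangles. So in any extriangle $A\to X\to C\dto$ in $\F(\Phi)$ with $X\in\Phi$, one of
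$A$ and $C$ is zero. Thus $X$ is simple. Conversely, let $S$ be simple, and let
$M'\xrightarrow{a}S\to X\dto$ be the last step of a $\Phi$-filtration. Since $a$ is not
invertible, $a=0$. Then $S\to X$ is a section, and hence an isomorphism. Therefore
composition series are the same as $\Phi$-filtrations, and (i) follows.
\end{proof}

\begin{remark}
For Example \ref{ex:families}(i), Corollary \ref{cor:JH} is the Krull-Schmidt theorem.
For semibricks, we recover \cite[Thms.\ 3.4, 3.10]{WWZZ} without the Krull-Schmidt
hypothesis, and Theorem \ref{thm:main} describes the longer filtrations as well.
\end{remark}

\subsection{The Grothendieck monoid}

The \emph{Grothendieck monoid} $\M(\A)$ of a skeletally small extriangulated category is
the commutative monoid generated by the isomorphism classes of objects, subject to
$[0]=0$ and to $[M]=[L]+[N]$ for each extriangle $L\to M\to N\dto$ \cite{BHST,EnS}. Its
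group completion is the Grothendieck group $K_0(\A)$.

\begin{prop}\label{prop:monoid}
Let $\Phi$ be an unobstructed family. Let $U\subseteq\Phi$ be the union of the supports
of the elements of $V(0)$, and let $Z\subseteq\bZ^{(U)}$ be the subgroup generated by
$V(0)$. Then $m$ induces isomorphisms
\[
\M(\F(\Phi))\cong\bN^{(\Phi\setminus U)}\oplus\bigl(\bZ^{(U)}/Z\bigr)
\qquad\text{and}\qquad
K_0(\F(\Phi))\cong\bZ^{(\Phi)}/Z .
\]
\end{prop}

\begin{proof}
For an extriangle $L\to M\to N\dto$ in $\F(\Phi)$, we have $m(L)+m(N)\in m(M)+V(0)$. So
$m$ induces a homomorphism from $\M(\F(\Phi))$ to the image $P$ of $\bN^{(\Phi)}$ in
$\bZ^{(\Phi)}/Z$. In the other direction, the homomorphism
$\bN^{(\Phi)}\to\M(\F(\Phi))$ given by $\eps_X\mapsto[X]$ sends every element of $V(M)$
to $[M]$. In particular, it kills $V(0)$. As every element of $Z$ is a difference of two
elements of $V(0)$, this homomorphism factors through $P$. The two maps are mutually
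inverse.

Finally, $\eps_X$ is invertible in $P$ for each $X\in U$. Hence
$P=\bN^{(\Phi\setminus U)}\oplus(\bZ^{(U)}/Z)$.
\end{proof}

We close this section with a version of \cite[Thm.\ 3.19]{BHST} that does not assume weak
idempotent completeness. The argument follows that of Enomoto \cite{En} for exact
categories.

\begin{prop}\label{prop:char}
Let $\A$ be skeletally small, and let $\mathcal S$ be a set of representatives of its
simple objects. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The category $\A$ is length and Jordan-H\"older.
\item The zero object is simple-like, and $\bN^{(\mathcal S)}\to\M(\A)$ is bijective.
\item Every object has a composition series, and $\bZ^{(\mathcal S)}\to K_0(\A)$ is
bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). By Lemma \ref{lem:filt}(i), the multiplicity vector of a composition series
is additive on extriangles. So it provides inverses to both maps, and $0$ is simple-like.
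Thus (ii) and (iii) hold. Conversely, bijectivity of either map implies that any two
composition series of an object are equivalent. It remains to show that (ii) implies the
existence of composition series.

Since $0$ is simple-like, the map to the monoid $\{0,\infty\}$ that sends exactly the
zero objects to $0$ is additive on extriangles. Hence $[M]\in\bN^{(\mathcal S)}$ is
non-zero whenever $M\not\cong0$. A non-zero object that is not simple is the middle term
of an extriangle with non-zero end terms. We conclude by induction on $|[M]|$, using
Lemma \ref{lem:filt}(i).
\end{proof}

\begin{remark}
The first clauses of (ii) and (iii) do not appear in \cite[Thm.\ 3.19]{BHST}, but they
cannot be omitted. Let $\B$ be the Serre quotient of the category of vector spaces of
countable dimension over a field $k$ by the finite-dimensional ones. Every object $W$ of
$\B$ satisfies $W\cong W\oplus W$, so $\B$ has no simple objects and $K_0(\B)=0$. The
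abelian category $(\operatorname{mod}k)\times\B$ is not length, although its Grothendieck
group is free on its unique simple object. The non-zero triangulated category $D^b(\B)$
has no simple objects, although its Grothendieck monoid is zero, and so is free on the
empty set.
\end{remark}

\section{Stratifying systems}

\subsection{\texorpdfstring{$\BE$}{E}-stratifying systems}

\begin{definition}
Let $I$ be a non-empty totally ordered set. A collection $\Phi=\{\Phi_i\}_{i\in I}$ of
objects with local endomorphism rings is an \emph{$\BE$-stratifying system} if:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\A(\Phi_j,\Phi_i)=0$ for $j>i$; and
\item $\BE(\Phi_j,\Phi_i)=0$ for $j\geq i$.
\end{enumerate}
\end{definition}

An artin extriangulated category is Krull-Schmidt, so this includes
\cite[Def.\ 4.3]{BHST}. By Example \ref{ex:families}(iii), every $\BE$-stratifying system
is unobstructed. We identify $\Phi$ with $I$, and write $\Phi_{j>i}$ for
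$\{\Phi_j\mid j>i\}$.

Recall that $D$ is the set of $i\in I$ for which there is an extriangle
$K_i\to0\to\Phi_i\dto$ with $K_i\in\F(\Phi_{j>i})$. For $i\in D$, put
\[
\rho_i=\eps_i+m(K_i)\in V(0).
\]
Since $m(K_i)$ is the least element of $V(K_i)$, it is supported on indices greater than
$i$.

\begin{thm}\label{thm:strat}
Let $\Phi$ be an $\BE$-stratifying system in an extriangulated category.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The vectors $\rho_i$ are linearly independent, and
$V(M)=m(M)+\bigoplus_{i\in D}\bN\rho_i$ for every $M\in\F(\Phi)$.
\item The category $\F(\Phi)$ is length and Jordan-H\"older if and only if
$D=\emptyset$. In this case its simple objects are the $\Phi_i$, and otherwise it has no
simple objects.
\item Suppose $I$ is finite, and put $U=\bigcup_{i\in D}\supp\rho_i$. Then
$K_0(\F(\Phi))$ is free with basis $\{[\Phi_i]\mid i\notin D\}$, and
$\M(\F(\Phi))\cong\bN^{I\setminus U}\oplus\bZ^{U\setminus D}$.
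\end{enumerate}
\end{thm}

\begin{proof}
(i) The first non-zero entry of $\rho_i$ is a $1$ in position $i$, so the $\rho_i$ are
linearly independent. By Theorem \ref{thm:main}(ii), it suffices to show that they
generate $V(0)$.

Let $0\neq z\in V(0)$, let $i$ be the least element of $\supp z$, and put $s=z_i$. By
(S2) and Lemma \ref{lem:filt}(ii), there is an extriangle
$T\to0\to\Phi_i^{\oplus s}\dto$ with $z-s\eps_i\in V(T)$. By \ref{E1}, the morphism
$0\to\Phi_i$ is a deflation. If $K$ is its cocone, then $T\cong K^{\oplus s}$. Now
Theorem \ref{thm:main} shows that $K\in\F(\Phi)$ and that
\[
z-s\eps_i\in s\,m(K)+V(0).
\]
Hence $m(K)$ is supported on indices greater than $i$. So $i\in D$ and
$z-s\rho_i\in V(0)$, and we conclude by induction on $|z|$.

(ii) This follows from (i) and Corollary \ref{cor:JH}.

(iii) The vectors $\rho_i$ for $i\in D$ and $\eps_j$ for $j\in U\setminus D$ form a
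unitriangular basis of $\bZ^U$. Now apply Proposition \ref{prop:monoid}.
\end{proof}

\subsection{Projective \texorpdfstring{$\BE$}{E}-stratifying systems}

Suppose now that $\A$ is artin and that $I=\{1,\dots,n\}$. By \cite[Thm.\ 4.13]{BHST},
there are extriangles $K_i'\to Q_i\xrightarrow{q_i}\Phi_i\dto$ such that
$K_i'\in\F(\Phi_{j>i})$, $\BE(Q_i,\Phi)=0$ and $q_i$ is right minimal. The pair
$(\Phi,Q)$ is the \emph{minimal projective $\BE$-stratifying system} of $\Phi$.

\begin{cor}\label{cor:artin}
We have $D=\{i\mid Q_i=0\}$. Consequently, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The category $\F(\Phi)$ is length and Jordan-H\"older.
\item $Q_i\neq0$ for all $i$.
\item The group $K_0(\F(\Phi))$ has rank $n$.
\end{enumerate}
\end{cor}

\begin{proof}
If $Q_i=0$, then $i\in D$ by definition. If $i\in D$, then the exact sequence
$\A(Q_i,0)\to\A(Q_i,\Phi_i)\to\BE(Q_i,K_i)=0$ shows that $q_i=0$. Right minimality then
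forces $Q_i=0$. The rest follows from Theorem \ref{thm:strat}.
\end{proof}

\begin{remark}
Left exactness of the functors $\A(Q_i,-)$ on $\F(\Phi)$ implies that each $q_i$ is
non-zero \cite[Lem.\ 4.16]{BHST}. So we recover \cite[Thm.\ 4.17, Cor.\ 4.18]{BHST}.
Corollary \ref{cor:artin} also covers \cite[Exam.\ 5.5]{BHST}, where left exactness fails
and the Jordan-H\"older property is checked by hand. In \cite[Exam.\ 5.4]{BHST}, we have
$D=\{1\}$ and $\rho_1=(1,1,1)$, so the Grothendieck monoid is $\bZ^2$.
\end{remark}

\section{Examples}\label{sec:examples}

Throughout this section, $k$ is a field and modules are right modules.

\subsection{Obstructed families}

We show that each obstruction can be realised by a counterexample. Note that
$V(0)=\{0\}$ holds automatically in an abelian category.

\begin{thm}\label{thm:sharp}
Let $\Gamma$ be a quiver with arrows labelled $\Hom$ and $\BE$ that has an obstruction.
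Then there is a family $\Phi$ in an extriangulated category, with $\Gamma(\Phi)$
isomorphic to a labelled subquiver of $\Gamma$, such that $V(0)=\{0\}$ and some object
has two inequivalent $\Phi$-filtrations.
\end{thm}

\begin{proof}
We first show that $\Gamma$ contains one of the following quivers, where $p\geq1$ and
$q\geq0$.
\begin{enumerate}
\item[(I)] A path of $\BE$-arrows $X_0\to\dots\to X_p$ on distinct vertices, together
with a $\Hom$-arrow $X_p\to X_0$.
\item[(I$^\circ$)] The quiver obtained from (I) by identifying $X_p$ with $X_0$.
\item[(II)] Two paths of $\BE$-arrows $X_0\to\dots\to X_p$ and $Y_0\to\dots\to Y_q$ on
distinct vertices, together with $\Hom$-arrows $X_p\to Y_0$ and $Y_q\to X_0$.
\item[(II$^\circ$)] The quiver obtained from (II), with $q=0$, by identifying $X_p$ with
$X_0$.
\end{enumerate}
Take a shortest obstruction. If it has one $\Hom$-arrow, then its $\BE$-arrows form a
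simple path or a simple cycle, which gives (I) or (I$^\circ$). Suppose it has two. The two
walks of $\BE$-arrows between them have no common vertex. Indeed, otherwise the
obstruction would split into two shorter closed walks with one $\Hom$-arrow each, and one
of these would be an obstruction. If one of the two walks has distinct end points, then
minimality gives (II). Otherwise one is trivial and the other is a simple cycle, which
gives (II$^\circ$). It therefore suffices to treat these four quivers.

\smallskip
\emph{Type} (II). Consider the representations of the quiver
\[
a_0\to a_1\to\dots\to a_p=b_q\leftarrow\dots\leftarrow b_1\leftarrow b_0 .
\]
For $i<p$ and $j<q$, let $X_i$ and $Y_j$ be the simple representations at $a_i$ and
$b_j$. Let $X_p$ and $Y_q$ be the indecomposable projectives at $b_0$ and $a_0$,
respectively. For a representation $N$, we have $\Hom(X_p,N)=N_{b_0}$. For $i<p$, the
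spaces $\Hom(X_i,N)$ and $\Ext^1(X_i,N)$ are the kernel and cokernel of
$N_{a_i}\to N_{a_{i+1}}$. The symmetric formulae hold for the $Y_j$.

It follows that these objects form a family with quiver (II). The representation with $k$
at each vertex and identity maps has a filtration with factors $X_p,\dots,X_0$, and
another with factors $Y_q,\dots,Y_0$.

\smallskip
\emph{Type} (II$^\circ$). Let $\Lambda$ be the path algebra of the oriented cycle with
$p$ vertices, modulo the paths of length $p+2$. Let $X_0,\dots,X_{p-1}$ be its simple
modules, in cyclic order. Let $P$ be the projective cover of $X_0$, which is also
injective, and put $Y_0=P/\soc P$. Then $Y_0$ is uniserial with factors
$X_0,\dots,X_{p-1},X_0$.

The short exact sequences that remain exact under $\Hom(Y_0,-)$ and $\Hom(-,Y_0)$ form an
exact structure on $\operatorname{mod}\Lambda$ \cite[Sec.\ 1]{DRSS}. In this structure,
$P$ and $Y_0$ are projective-injective. Let $\A$ be the quotient by the morphisms
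factoring through direct sums of copies of $P$. By \cite[Prop.\ 3.30]{NP}, the category
$\A$ is extriangulated, with the same extension groups and with the images of the
conflations as extriangles. (Compare the ideal quotients of \cite{FGPPP}.)

The radical of $\End_\Lambda Y_0$ is spanned by the composite $Y_0\to X_0\to Y_0$. This
factors through a morphism $Y_0\to P$ whose image has length two. Hence $Y_0$ is a brick
in $\A$, and the quiver of $\Phi=\{X_0,\dots,X_{p-1},Y_0\}$ is contained in (II$^\circ$).
Since $Y_0$ is projective-injective over $\Lambda/\rad^{p+1}\Lambda$, the sequences in
its composition series are conflations. So $Y_0$ has $\Phi$-filtrations of lengths $1$
and $p+1$.

If $V(0)\neq\{0\}$, then there is a deflation $P^{\oplus r}\to X$ in our exact structure
for some $X\in\Phi$. Then $X$ is $X_0$ or $Y_0$, and a surjection $Y_0\to X$ lifts to
$P^{\oplus r}$. This is impossible, since every morphism $Y_0\to P$ has image in
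$\rad P$.

\smallskip
\emph{Types} (I) \emph{and} (I$^\circ$). Let $\Delta$ be the quiver $0\to1\to\dots\to p$,
with $p$ and $0$ identified in type (I$^\circ$). Let $\Lambda$ be $k\Delta$ modulo the
paths of length $p+1$. Denote its simple modules by $S_i$, and the idempotent at the
vertex $0$ by $e$. The module $e\Lambda$ is injective and uniserial, with top $S_0$ and
socle $S_p$.

Let $L$ be the endomorphism algebra of a vector space of countably infinite dimension, so
that $L\cong L\oplus L$ as $L$-modules. Choose a vector space decomposition
$L=k\oplus B$. Let $\Lambda'$ be obtained from $\Lambda$ by freely adjoining $L$ at the
vertex $0$. That is, $\Lambda'$ is the coproduct of $\Lambda$ and
$L\times k^{\Delta_0\setminus\{0\}}$ over $k^{\Delta_0}$. By the normal form for
coproducts over a semisimple ring (see \cite{Be}), $\Lambda'$ is the direct sum of the
alternating tensor products of $\rad\Lambda$ and $B$ over $k^{\Delta_0}$. Thus, as a
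$\Lambda$-bimodule,
\[
\Lambda'=\Lambda\oplus\bigoplus_{r\geq0}\Lambda e\otimes_kW_r\otimes_ke\Lambda,
\qquad\text{where }\;
W_r=B\otimes_k\bigl(e(\rad\Lambda)e\otimes_kB\bigr)^{\otimes r}.
\]
Grade $\Lambda'$ by path length, with $L$ in degree zero, and let $\widehat\Lambda$ be the
product of its graded pieces. Since $\Lambda$ is finite-dimensional, we have
$\widehat\Lambda=\Lambda\oplus(\Lambda e\otimes_kW\otimes_ke\Lambda)$, where
$W=\prod_rW_r$. In particular, the functor $-\otimes_\Lambda\widehat\Lambda$ is exact.

In the category of all $\widehat\Lambda$-modules, put
$X_i=S_i\otimes_\Lambda\widehat\Lambda$. By adjunction,
\[
\Ext^t_{\widehat\Lambda}(X_i,X_j)\cong
\Ext^t_\Lambda\bigl(S_i,\;S_j\oplus(S_je\otimes_kW\otimes_ke\Lambda)\bigr)
\qquad\text{for }t\geq0 .
\]
The last summand is injective, its socle is a sum of copies of $S_p$, and it vanishes
unless $S_j=S_0$. Hence the $X_i$ have the same first extension groups as the $S_i$, and
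the same $\Hom$-spaces except for $\Hom(X_p,X_0)$. In type (I), they are therefore bricks
with quiver (I).

In type (I$^\circ$), we must also check that $\End X_0$ is local. By the formula above,
each endomorphism has the form $\lambda+\varphi$, where $\lambda\in k$ and $\varphi$ sends
the generator of $X_0$ into $S_0\otimes_kW\otimes_k\soc(e\Lambda)$. This subspace lies in
positive degrees, so $\varphi$ raises the degree filtration of $X_0$. As $X_0$ is the
product of its graded pieces, a geometric series shows that $\lambda+\varphi$ is
invertible whenever $\lambda\neq0$. Thus $\End X_0$ is local, and the quiver is
(I$^\circ$).

In both types, $e\widehat\Lambda=e\Lambda\otimes_\Lambda\widehat\Lambda$ has a filtration
of length $p+1$ with factors $X_p,\dots,X_0$. Since $L$ is a unital subring of its
endomorphism ring, we have $e\widehat\Lambda\cong e\widehat\Lambda\oplus e\widehat\Lambda$.
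So it also has a filtration of length $2(p+1)$.
\end{proof}

\begin{remark}
The examples of types (I) and (I$^\circ$) are not $\Hom$-finite. We do not determine
which further quivers become admissible if one only considers artin categories.
\end{remark}

\subsection{Stratifying systems}

Our first example shows that Theorem \ref{thmA} fails for objects that are merely
indecomposable, even in a category that is $\Hom$-finite over a Dedekind domain.

\begin{example}\label{ex:dedekind}
Let $R$ be a Dedekind domain with an ideal $\mathfrak a$ whose class has infinite order,
for instance the coordinate ring of a complex elliptic curve with one point removed. In
$K^b(\proj R)$, put
\[
\Phi_1=R[2],\qquad\Phi_2=\mathfrak a[1],\qquad\Phi_3=R .
\]
These objects have endomorphism ring $R$, so they are indecomposable, and they satisfy
(S1) and (S2). If $v\in V(M)$, then the class of $M$ in
$K_0(R)=\bZ\oplus\operatorname{Pic}R$ is $(v_1-v_2+v_3,\,-v_2[\mathfrak a])$. So $M$
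determines $v_2$ and $v_1+v_3$. Hence $V(0)=\{0\}$, all $\Phi$-filtrations of an object
have the same length, and each $\Phi_i$ is simple in $\F(\Phi)$.

On the other hand, $\mathfrak a\oplus\mathfrak a\cong R\oplus\mathfrak a^2$ by Steinitz's
theorem. This yields extriangles
\[
\Phi_2^{\oplus2}\to\mathfrak a^2[1]\to\Phi_1\dto
\qquad\text{and}\qquad
\Phi_3\to\mathfrak a^2[1]\to\Phi_2^{\oplus2}\dto .
\]
Thus $\mathfrak a^2[1]$ has two inequivalent shortest filtrations, and $\F(\Phi)$ is not
Jordan-H\"older.
\end{example}

The next example is covered by Theorem \ref{thmA}, although the tools of the artin case
are unavailable.

\begin{example}\label{ex:notKS}
Take a triangular matrix ring $\Lambda$ with projective modules $P_1$ and $P_2$ such that
$\End P_1=\bZ_{(2)}$, $\End P_2=\bZ_{(3)}$, $\Hom(P_1,P_2)=\mathbb Q$ and
$\Hom(P_2,P_1)=0$. Then $\Phi_1=P_1[1]$ and $\Phi_2=P_2$ form an $\BE$-stratifying system
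in $K^b(\proj\Lambda)$. Since $P_1$ is not a direct sum of copies of $P_2$, we have
$D=\emptyset$. So $\F(\Phi)$ is length and Jordan-H\"older.

The cone of $1\colon P_1\to P_2$ has endomorphism ring $\bZ_{(2)}\cap\bZ_{(3)}$, which is
a domain but is not local. Hence $\F(\Phi)$ is not Krull-Schmidt. Furthermore, for any
extriangle $\Phi_2^{\oplus r}\to Q_1\to\Phi_1\dto$, the group $\BE(Q_1,\Phi_2)$ is the
cokernel of a homomorphism $\bZ_{(3)}^{\oplus r}\to\mathbb Q$, and so is non-zero. Thus
$\Phi$ is not part of a projective system.
\end{example}

Lastly, we show that all the monoids allowed by Theorem \ref{thm:strat} occur.

\begin{example}
In Theorem \ref{thm:strat}(iii), put $a=|I\setminus U|$, $b=|U\setminus D|$ and $d=|D|$.
Each $K_i$ is non-zero, so the largest element of $U$ is not in $D$. Therefore $b=0$ if
and only if $d=0$. This is the only restriction on $(a,b,d)$.

Indeed, let $b,d\geq1$, and let $\Lambda$ be the path algebra of $1\to\dots\to b$. Denote
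its simple modules by $S_i$, and its indecomposable projective-injective module by $P$.
Then
\[
(P[d],\dots,P[1],S_1,\dots,S_b)
\]
is an $\BE$-stratifying system in $D^b(\operatorname{mod}\Lambda)$. Its degenerate
members are the $P[r]$, and $U=I$. Taking the product with $a$ copies of
$\operatorname{mod}k$, and appending their simple objects to the system, realises
$(a,b,d)$. These $a$ copies alone realise $(a,0,0)$.
\end{example}

\begin{thebibliography}{FGPPP}

\bibitem[AT]{AT} T. Adachi and M. Tsukamoto, \emph{Mixed standardization and Ringel
duality}, arXiv:2202.06057.

\bibitem[AdS]{AdS} E. R. Alvares and M. V. dos Santos, \emph{Stratifying systems via a
nested family of torsion pairs}, arXiv:2410.14016.

\bibitem[Be]{Be} G. M. Bergman, \emph{Modules over coproducts of rings}, Trans. Amer.
Math. Soc. \textbf{200} (1974), 1--32.

\bibitem[BHST]{BHST} T. Br\"ustle, S. Hassoun, A. Shah and A. Tattar, \emph{Stratifying
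systems and Jordan-H\"older extriangulated categories}, first posted on arXiv in August
2022.

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, \emph{Finite-dimensional algebras
and highest weight categories}, J. Reine Angew. Math. \textbf{391} (1988), 85--99.

\bibitem[DRSS]{DRSS} P. Dr\"axler, I. Reiten, S. O. Smal\o{} and \O. Solberg, \emph{Exact
categories and vector space categories}, Trans. Amer. Math. Soc. \textbf{351} (1999),
647--682.

\bibitem[Du]{Du} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated
categories}, Appl. Categ. Structures \textbf{23} (2015), 507--526.

\bibitem[En]{En} H. Enomoto, \emph{The Jordan-H\"older property and Grothendieck monoids
of exact categories}, Adv. Math. \textbf{396} (2022), 108167.

\bibitem[EnS]{EnS} H. Enomoto and S. Saito, \emph{Grothendieck monoids of extriangulated
categories}, arXiv:2208.02928.

\bibitem[ES]{ES} K. Erdmann and C. S\'aenz, \emph{On standardly stratified algebras},
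Comm. Algebra \textbf{31} (2003), 3429--3446.

\bibitem[FGPPP]{FGPPP} X. Fang, M. Gorsky, Y. Palu, P.-G. Plamondon and M. Pressland,
\emph{Extriangulated ideal quotients, with applications to cluster theory and gentle
algebras}, preprint, 2023.

\bibitem[Kl]{Kl} C. Klapproth, \emph{$n$-Extension closed subcategories of
$n$-exangulated categories}, preprint, 2022.

\bibitem[KMS]{KMS} C. Klapproth, D. Msapato and A. Shah, \emph{Idempotent completions of
$n$-exangulated categories}, arXiv:2207.04023.

\bibitem[MS]{MS} O. Mendoza and V. Santiago, \emph{Homological systems in triangulated
categories}, Appl. Categ. Structures \textbf{24} (2016), 1--35.

\bibitem[Ms]{Ms} D. Msapato, \emph{The Karoubi envelope and weak idempotent completion of
an extriangulated category}, Appl. Categ. Structures \textbf{30} (2022), 499--535.

\bibitem[NP]{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin
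cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg.
\textbf{60} (2019), 117--193.

\bibitem[Sa]{Sa} V. Santiago, \emph{Stratifying systems for exact categories}, Glasg.
Math. J. \textbf{61} (2019), 501--521.

\bibitem[WWZ]{WWZ} L. Wang, J. Wei and H. Zhang, \emph{Semibricks in extriangulated
categories}, Comm. Algebra \textbf{49} (2021), 5247--5262.

\bibitem[WWZZ]{WWZZ} L. Wang, J. Wei, H. Zhang and P. Zhang, \emph{Semibricks,
torsion-free classes and the Jordan-H\"older property}, arXiv:2208.07005.

\bibitem[Zh]{Zh} P. Zhou, \emph{Filtered objects in extriangulated categories}, Comm.
Algebra \textbf{48} (2020), 4580--4595.

\end{thebibliography}
\end{document}
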